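# The exact threshold for non-empty cross-$t$-intersecting uniform subfamilies of hereditary families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal H$ be a hereditary family whose maximal sets all have size at least $n$, and let $1\le t\le r\le s$. Borg described the non-empty cross-$t$-intersecting families $\mathcal A\subseteq\mathcal H^{(r)}$, $\mathcal B\subseteq\mathcal H^{(s)}$ that maximize $|\mathcal A|+|\mathcal B|$, provided $n$ exceeds a bound that is exponential in $r$ when $t<r$. We determine the best possible bound for all $r,s,t$. It is never more than $r+s+1$. We also solve Borg's problem of finding the least $n$ for which at least one maximizer has the described form. This proves his conjectures from 2010, and the same method proves Kamat's conjecture on independent sets in graphs. The main tool is an exchange lemma that uses only a codegree condition.

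## 1. Introduction

All sets and families are finite. We write $X+x=X\cup\{x\}$, $X-x=X\setminus\{x\}$ and $[n]=\{1,\dots,n\}$. The family of $r$-sets in a family $\mathcal X$ is $\mathcal X^{(r)}$. A family $\mathcal H$ is *hereditary* if it is closed under taking subsets. Its maximal members are its *bases*, and $\mu(\mathcal H)$ is the size of a smallest base.

Fix an integer $t\ge1$. For a family $\mathcal X$ and a set $I$, put
$$\mathcal X(I)=\{X\in\mathcal X: I\subseteq X\},\qquad \mathcal X[I]=\{X\in\mathcal X:|X\cap I|\ge t\}.$$

Let $\mathcal F$ be a family of $r$-sets and $\mathcal G$ a family of $s$-sets, where $r,s\ge t$. A *pair* will always mean $(\mathcal A,\mathcal B)$ with $\mathcal A\subseteq\mathcal F$ and $\mathcal B\subseteq\mathcal G$ *cross-$t$-intersecting*, that is, $|A\cap B|\ge t$ for all $A\in\mathcal A$, $B\in\mathcal B$. A pair is *proper* if both families are non-empty. A proper pair is

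- of **type I** if it equals $(\mathcal F(I),\mathcal G[I])$ for some $I$ with $t\le|I|\le r$;
- of **type II** if it equals $(\mathcal F[J],\mathcal G(J))$ for some $J$ with $t<|J|\le s$.

For a hereditary family $\mathcal H$ and $t\le r\le s\le\mu(\mathcal H)$, we take $\mathcal F=\mathcal H^{(r)}$ and $\mathcal G=\mathcal H^{(s)}$. We call a pair *optimal* if it maximizes $|\mathcal A|+|\mathcal B|$ among proper pairs. In this setting the two pairs listed above are proper exactly when $I\in\mathcal H$ and $J\in\mathcal H$, respectively.

### Previous results

**Theorem (Borg [5, Theorem 1.5]).** *Let $1\le t\le r\le s$, and let $\mathcal H$ be hereditary with*
$$\mu(\mathcal H)\ge c(r,s,t):=r+(s-t)\max\left\{2\binom st,\ 2^r(r-t)\binom rt+1\right\}.$$
*Then every optimal pair is of type I, or $r=s$ and it is of type II.*

(Numbering in [5] refers to the arXiv version.) We consider two thresholds.

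- $\gamma(r,s,t)$ is the least $n\ge s$ that can replace $c(r,s,t)$ in this theorem.
- $\eta(r,s,t)$ is the least $n\ge s$ such that every hereditary $\mathcal H$ with $\mu(\mathcal H)\ge n$ has *some* optimal pair of type I.

Then $\eta\le\gamma\le c$. To my knowledge, $c(r,s,t)$ is the best upper bound previously known for either threshold. For example, $c(r,r,1)$ has order $2^rr^3$. Borg conjectured in [3] that $\eta(r,s,1)\le r+s$; see also [5, Conjectures 1.3 and 1.4]. In [5, Problem 1.7 and Conjecture 1.8] he asked for the value of $\eta(r,s,t)$ and conjectured that it is $r+s-t+1$.

Sharp results were known for special families. For $\mathcal H=2^{[n]}$ they are due to Hilton and Milner [8] and Frankl and Tokushige [7] when $t=1$, and to Wang and Zhang [12] for general $t$; see also Frankl and Kupavskii [6]. Shi, Frankl and Qian [11] treated weighted sums in $2^{[n]}$ for $t=1$. Borg [3] proved his conjecture for compressed hereditary families.

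Kamat [9] considered the problem in which the families may be empty. He conjectured that if $\mathcal H$ is the family of independent sets of a graph and $\mu(\mathcal H)\ge2r$, then cross-intersecting $\mathcal A,\mathcal B\subseteq\mathcal H^{(r)}$ satisfy $|\mathcal A|+|\mathcal B|\le|\mathcal H^{(r)}|$. He proved this for chordal graphs and cycles. Borg [4] extended the conjecture to all hereditary families and proved it when $\mu(\mathcal H)$ exceeds a bound of order $r^5$. For the different problem of a single $t$-intersecting subfamily of $\mathcal H^{(r)}$, Kupavskii [10] obtained a threshold of order $tr\log^2r$.

### New results

If $t=r=s$, every proper pair has the form $(\{I\},\{I\})$, so $\eta=\gamma=t$. Our main theorem covers all other parameters.

**Theorem 1.** *Let $1\le t\le r\le s$ and $t<s$. The thresholds are as follows.*

| Parameters | $\eta(r,s,t)$ | $\gamma(r,s,t)$ |
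|---|---|---|
| $r<s$ | $r+s$ | $r+s+1$ |
| $r=s$ and $t\in\{1,r-1\}$ | $2r-t+1$ | $2r-t+2$ |
| $r=s$ and $2\le t\le r-2$ | $2r-t+1$ | $2r-t+1$ |

This gives the best possible form of Borg's theorem, solves [5, Problem 1.7], and proves the conjectures of [3]. For $t<s$, the conjectured formula $\eta=r+s-t+1$ holds exactly when $t=1$ or $r=s$. Its failure in the other cases is already visible in power sets and is essentially implicit in [12]. The substance of Theorem 1 lies in the upper bounds.

The core of the proof does not need heredity. For a family $\mathcal X$ and a set $E$, let
$$d_{\mathcal X}(E)=|\{x\notin E:E+x\in\mathcal X\}|.$$
The *minimum positive codegree* [2] of a non-empty uniform family $\mathcal X$ is
$$\delta^+(\mathcal X)=\min\{d_{\mathcal X}(X-x):x\in X\in\mathcal X\}.$$

**Theorem 2.** *Let $r,s\ge t\ge1$. Let $\mathcal F$ and $\mathcal G$ be non-empty families of $r$-sets and $s$-sets, respectively, with*
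$$\delta^+(\mathcal F)\ge s-t+2,\qquad \delta^+(\mathcal G)\ge r-t+2.\tag{1}$$
*Fix real numbers $u,v>0$, and give a pair $(\mathcal A,\mathcal B)$ the weight $u|\mathcal A|+v|\mathcal B|$.*

*(a) Every pair has weight at most $\max\{u|\mathcal F|,v|\mathcal G|\}$.*

*(b) If a proper pair exists, then the maximum weight of a proper pair is attained by a pair of type I or II.*

*If at least one inequality in (1) is strict, then no proper pair attains the bound in (a), and every maximizer in (b) is of type I or II.*

**Corollary 3.** *Let $1\le t\le r\le s$, and let $\mathcal H$ be hereditary with $\mu(\mathcal H)\ge r+s-t+1$. If $\mathcal A\subseteq\mathcal H^{(r)}$ and $\mathcal B\subseteq\mathcal H^{(s)}$ are cross-$t$-intersecting, then*
$$\frac{|\mathcal A|}{|\mathcal H^{(r)}|}+\frac{|\mathcal B|}{|\mathcal H^{(s)}|}\le1.$$
*The inequality is strict if both families are non-empty and $\mu(\mathcal H)\ge r+s-t+2$. Moreover, if $r=s$ or $\mu(\mathcal H)\ge r+s$, then $|\mathcal A|+|\mathcal B|\le|\mathcal H^{(s)}|$.*

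This proves Kamat's conjecture and its extension in [4], including the case of equality conjectured there. It also proves [5, Conjecture 1.9] when $t=1$ or $r=s$. That conjecture asserts $|\mathcal A|+|\mathcal B|\le|\mathcal H^{(s)}|$ whenever $\mu(\mathcal H)\ge r+s-t+1$. For $t\ge2$ and $r<s$, our hypothesis $\mu(\mathcal H)\ge r+s$ is necessary: take $\mathcal H=2^{[r+s-1]}$, $\mathcal A=\mathcal H^{(r)}$ and $\mathcal B=\emptyset$.

**Method.** For each element $z$ we construct $r+s-2t+2$ modifications of a pair. Each keeps all sets avoiding $z$, and on average they do not decrease the weight. Playing opposite modifications against each other is in the spirit of the generating-set method of Ahlswede and Khachatrian [1]. Choosing an extremal pair with one side as small as possible is in the spirit of Wang and Zhang [12]. Those arguments rely on shifting and symmetry, respectively, and ours uses neither. All proofs below are self-contained.

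## 2. The exchange lemma

In Sections 2 and 3 we assume the hypotheses of Theorem 2. Put
$$a=s-t+1,\qquad b=r-t+1,$$
so that $\delta^+(\mathcal F)\ge a+1$ and $\delta^+(\mathcal G)\ge b+1$. We do not assume $r\le s$ here, so every statement has a symmetric version with the two sides interchanged.

A pair is *saturated* if no member of $\mathcal F$ can be added to $\mathcal A$, and no member of $\mathcal G$ to $\mathcal B$, without destroying the cross-$t$-intersecting property. Throughout this section, fix a saturated pair $(\mathcal A,\mathcal B)$.

Suppose $A\in\mathcal A$, $B\in\mathcal B$, $|A\cap B|=t$ and $z\in A\cap B$. We then call $z$ a *critical element*, $A$ a *$z$-critical member of $\mathcal A$*, and $B$ a *$z$-critical member of $\mathcal B$*. Let $\mathcal A_z$ and $\mathcal B_z$ be the families of $z$-critical members. Both are non-empty if $z$ is critical, and both are empty otherwise.

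Fix an element $z$. For $X\in\mathcal F\setminus\mathcal A$ and $A\in\mathcal A$, define
$$\kappa(X)=\begin{cases}|\{x\in X:X-x+z\in\mathcal A\}|&\text{if }z\notin X,\\0&\text{if }z\in X,\end{cases}$$
$$\lambda(A)=\begin{cases}a+1-d_{\mathcal A}(A-z)&\text{if }A\in\mathcal A_z,\\0&\text{otherwise.}\end{cases}$$
Define $\kappa'$ on $\mathcal G\setminus\mathcal B$ and $\lambda'$ on $\mathcal B$ in the same way, with $\mathcal B$ and $b$ in place of $\mathcal A$ and $a$.

**Lemma 4.** *The following statements and their symmetric versions hold.*

*(i) If $z\in A\in\mathcal A\setminus\mathcal A_z$, then $d_{\mathcal A}(A-z)=d_{\mathcal F}(A-z)$. If $A\in\mathcal A_z$, then $1\le\lambda(A)\le a$.*

*(ii) If $X\in\mathcal F\setminus\mathcal A$, $B\in\mathcal B$ and $|X\cap B|<t$, then $\kappa(X)\le\lambda'(B)$. Consequently $\kappa(X)\le b$ for all $X\in\mathcal F\setminus\mathcal A$.*

*(iii) We have*
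$$\sum_{X\in\mathcal F\setminus\mathcal A}\kappa(X)-\sum_{A\in\mathcal A}\lambda(A)=\sum_{A\in\mathcal A_z}\big(d_{\mathcal F}(A-z)-a-1\big)\ge0.$$

*Proof.* (i) If $z\in A\in\mathcal A\setminus\mathcal A_z$, then $A-z$ meets every member of $\mathcal B$ in at least $t$ elements. By saturation, every member of $\mathcal F$ containing $A-z$ lies in $\mathcal A$.

If $A\in\mathcal A_z$, choose $B\in\mathcal B$ with $|(A-z)\cap B|=t-1$. Every $x$ counted by $d_{\mathcal A}(A-z)$ lies in $B\setminus(A-z)$, a set of size $a$. The element $z$ is counted. Hence $1\le d_{\mathcal A}(A-z)\le a$, that is, $1\le\lambda(A)\le a$.

(ii) We may assume $\kappa(X)>0$, so $z\notin X$. Let
$$K=\{x\in X:X-x+z\in\mathcal A\}.$$
For $x\in K$ we have $|(X-x+z)\cap B|\ge t>|X\cap B|$. This forces
$$|X\cap B|=t-1,\qquad z\in B,\qquad x\notin B,\qquad |(X-x+z)\cap B|=t.$$
In particular $B\in\mathcal B_z$. Now let
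$$L=\{y\notin B-z:B-z+y\in\mathcal B\}.$$
Take $x\in K$ and $y\in L$. The set $X-x+z\in\mathcal A$ meets $B-z$ in $t-1$ elements and $B-z+y$ in at least $t$ elements. So $y\in X-x+z$, and in particular $y\ne x$.

Thus $K$ and $L$ are disjoint subsets of $(X+z)\setminus(B-z)$. This set has size $(r+1)-(t-1)=b+1$. Therefore
$$\kappa(X)=|K|\le b+1-|L|=\lambda'(B).$$
By saturation, every $X\in\mathcal F\setminus\mathcal A$ has some $B\in\mathcal B$ with $|X\cap B|<t$. Since $\lambda'(B)\le b$ by the symmetric version of (i), we get $\kappa(X)\le b$.

(iii) Put $A=X-x+z$. Then $\sum_X\kappa(X)$ counts the choices of $A$ and $x$ with $z\in A\in\mathcal A$ and $A-z+x\in\mathcal F\setminus\mathcal A$. By (i), only members of $\mathcal A_z$ contribute, so
$$\sum_X\kappa(X)=\sum_{A\in\mathcal A_z}\big(d_{\mathcal F}(A-z)-d_{\mathcal A}(A-z)\big).$$
Subtract $\sum_A\lambda(A)$ and use (1). ∎

For $i\ge1$ put
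$$\mathcal A_i^+=\mathcal A\cup\{X\in\mathcal F\setminus\mathcal A:\kappa(X)\ge i\},\qquad \mathcal A_i^-=\{A\in\mathcal A:\lambda(A)<i\}.$$
Define $\mathcal B_i^+$ and $\mathcal B_i^-$ in the same way from $\kappa'$ and $\lambda'$. The *$z$-moves* of $(\mathcal A,\mathcal B)$ are
$$(\mathcal A_i^+,\mathcal B_i^-)\quad(1\le i\le b)\qquad\text{and}\qquad(\mathcal A_j^-,\mathcal B_j^+)\quad(1\le j\le a).$$
A $z$-move adds only sets avoiding $z$ and removes only sets containing $z$. By Lemma 4(i), $\mathcal A_1^-=\mathcal A\setminus\mathcal A_z$.

**Lemma 5 (exchange lemma).** *Every $z$-move is a pair. The changes in weight produced by the $a+b$ moves add up to*
$$u\sum_{A\in\mathcal A_z}\big(d_{\mathcal F}(A-z)-a-1\big)+v\sum_{B\in\mathcal B_z}\big(d_{\mathcal G}(B-z)-b-1\big).\tag{2}$$
*Every summand in (2) is non-negative.*

*Proof.* Suppose $X\in\mathcal A_i^+\setminus\mathcal A$, $B\in\mathcal B$ and $|X\cap B|<t$. Lemma 4(ii) gives $\lambda'(B)\ge\kappa(X)\ge i$, so $B\notin\mathcal B_i^-$. Hence $(\mathcal A_i^+,\mathcal B_i^-)$ is a pair. By symmetry, so is $(\mathcal A_j^-,\mathcal B_j^+)$.

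The functions $\kappa,\lambda'$ take values in $\{0,\dots,b\}$, and $\kappa',\lambda$ take values in $\{0,\dots,a\}$. So $X$ is added to $\mathcal A$ in exactly $\kappa(X)$ moves, and $A$ is removed from $\mathcal A$ in exactly $\lambda(A)$ moves. The same holds on the other side. The total change is therefore
$$u\Big(\sum\kappa-\sum\lambda\Big)+v\Big(\sum\kappa'-\sum\lambda'\Big),$$
which equals (2) by Lemma 4(iii). The summands are non-negative by (1). ∎

**Lemma 6.** *If a set $C$ contains every critical element, then $|A\cap B\cap C|\ge t$ for all $A\in\mathcal A$ and $B\in\mathcal B$.*

*Proof.* Take a counterexample $A,B$ with $|A\cap B|$ minimum. Since $|A\cap B|\ge t$, there is $z\in(A\cap B)\setminus C$. This element is not critical, so $d_{\mathcal A}(A-z)\ge a+1$ by Lemma 4(i). On the other hand, $|B\setminus(A-z)|\le a$. Hence $A-z+x\in\mathcal A$ for some $x\notin B$. This set meets $B$ in $(A\cap B)-z$, giving a smaller counterexample. ∎

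## 3. Proof of Theorem 2

**Proof of (a).** A pair of maximum weight is saturated. By Lemma 5, for every $z$, all its $z$-moves also have maximum weight, and (2) vanishes.

Choose a pair of maximum weight with $|\mathcal A|$ minimum. It has no critical element $z$, since otherwise $(\mathcal A_1^-,\mathcal B_1^+)$ would contradict this choice. Lemma 6 with $C=\emptyset$ shows that $\mathcal A$ or $\mathcal B$ is empty. This proves the bound.

If an inequality in (1) is strict, then (2) is positive whenever $z$ is critical. So no pair of maximum weight has a critical element, and by Lemma 6 no such pair is proper. ∎

For (b), call a pair *optimal* if it has maximum weight among proper pairs. Optimal pairs are saturated.

**Lemma 7.** *Let $(\mathcal A,\mathcal B)$ be optimal, and put $P=\bigcap_{A\in\mathcal A}A$ and $Q=\bigcap_{B\in\mathcal B}B$.*

*(i) If $z\notin P\cup Q$, then every $z$-move is optimal. Moreover, $d_{\mathcal F}(A-z)=a+1$ for all $A\in\mathcal A_z$, and $d_{\mathcal G}(B-z)=b+1$ for all $B\in\mathcal B_z$.*

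*(ii) $Q\subseteq P$ or $P\subseteq Q$.*

*(iii) If every critical element lies in $P\cup Q$, then $(\mathcal A,\mathcal B)$ is of type I or II.*

*Proof.* (i) Each of $\mathcal A,\mathcal B$ has a member avoiding $z$, so every $z$-move is proper. Hence no $z$-move increases the weight. By Lemma 5, all the changes in weight and all the summands in (2) are zero.

(ii) Suppose $z\in Q\setminus P$. Every $B\in\mathcal B$ has $d_{\mathcal B}(B-z)=1<d_{\mathcal G}(B-z)$. By the symmetric version of Lemma 4(i), $B\in\mathcal B_z$, and so $\lambda'(B)=b$. The symmetric versions of Lemma 4(iii) and (ii) give
$$b|\mathcal B|=\sum\lambda'\le\sum\kappa'\le a\,|\mathcal B_1^+\setminus\mathcal B|.$$
Since $z\notin P$, the pair $(\mathcal A_1^-,\mathcal B_1^+)$ is proper. By optimality,
$$v\,|\mathcal B_1^+\setminus\mathcal B|\le u\,|\mathcal A\setminus\mathcal A_1^-|<u|\mathcal A|.$$
Thus $Q\not\subseteq P$ implies $vb|\mathcal B|<ua|\mathcal A|$. Symmetrically, $P\not\subseteq Q$ implies $ua|\mathcal A|<vb|\mathcal B|$. These cannot both hold.

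(iii) Suppose $Q\subseteq P$. Lemma 6 with $C=P$ gives $\mathcal B\subseteq\mathcal G[P]$, and in particular $|P|\ge t$. Also $\mathcal A\subseteq\mathcal F(P)$. Since $(\mathcal F(P),\mathcal G[P])$ is a pair, optimality forces equality in both inclusions.

If $P\subseteq Q$, we obtain $(\mathcal A,\mathcal B)=(\mathcal F[Q],\mathcal G(Q))$ in the same way. This pair is of type II if $|Q|>t$, and of type I if $|Q|=t$. ∎

**Proof of (b).** Choose an optimal pair with $|\mathcal A|$ minimum. Suppose some $z\notin P\cup Q$ is critical. Then $(\mathcal A_1^-,\mathcal B_1^+)$ is optimal by Lemma 7(i), and $|\mathcal A_1^-|<|\mathcal A|$, a contradiction. So Lemma 7(iii) applies.

If an inequality in (1) is strict, Lemma 7(i) shows that no optimal pair has a critical element outside $P\cup Q$. Then Lemma 7(iii) applies to every optimal pair. ∎

We record two standard facts about a hereditary family $\mathcal H$:
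$$\delta^+(\mathcal H^{(p)})\ge\mu(\mathcal H)-p+1\qquad\text{if }1\le p\le\mu(\mathcal H),\tag{3}$$
$$|\mathcal H^{(p)}|\le|\mathcal H^{(q)}|\qquad\text{if }0\le p\le q\text{ and }p+q\le\mu(\mathcal H).\tag{4}$$
For (3), extend a $(p-1)$-set inside a base containing it. For (4), count inclusions: each $p$-set of $\mathcal H$ lies in at least $\binom q{q-p}=\binom qp$ of its $q$-sets, and each $q$-set contains exactly $\binom qp$ sets of size $p$.

By (3), condition (1) holds for $\mathcal H^{(r)}$ and $\mathcal H^{(s)}$ when $\mu(\mathcal H)\ge r+s-t+1$. It holds strictly when $\mu(\mathcal H)\ge r+s-t+2$.

**Proof of Corollary 3.** Apply Theorem 2(a) with $u=1/|\mathcal H^{(r)}|$ and $v=1/|\mathcal H^{(s)}|$. For the last assertion, note that $|\mathcal H^{(r)}|\le|\mathcal H^{(s)}|$ holds trivially if $r=s$, and by (4) if $\mu(\mathcal H)\ge r+s$. ∎

## 4. Comparing the two types when $r<s$

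From now on, $u=v=1$ and $t\le r\le s$. Put
$$V(I)=|\mathcal H^{(r)}(I)|+|\mathcal H^{(s)}[I]|,\qquad W(J)=|\mathcal H^{(r)}[J]|+|\mathcal H^{(s)}(J)|.$$
When $\mathcal H=2^{[n]}$, write $V_k$ and $W_k$ for these values on a $k$-set.

**Lemma 8.** *Let $\mathcal H=2^{[n]}$ with $n\ge r+s-t+1$.*

*(i) $V_t\le V_{t+1}\le\dots\le V_r$.*

*(ii) There is $\theta>0$ with $V_r=1+\theta\binom ns$ and $W_s=1+\theta\binom nr$.*

*(iii) If $n=r+s$, then $W_k\le V_{\min\{k,r\}}$ for $t\le k\le s$.*

*Proof.* We use the fact that $\binom mp\le\binom mq$ if $p\le q$ and $p+q\le m$.

(i) For $t\le k<r$,
$$V_{k+1}-V_k=\binom k{t-1}\binom{n-k-1}{s-t}-\binom{n-k-1}{r-k}.$$
This is non-negative, because $r-k\le s-t$ and $(r-k)+(s-t)\le n-k-1$.

(ii) Let $\theta$ be the probability that a uniformly random $r$-subset and an independent uniformly random $s$-subset of $[n]$ share at least $t$ elements. By symmetry, this probability does not change when either set is fixed.

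(iii) First let $k\le r$. Then
$$V_k-W_k=\sum_{i=t}^{k-1}g_i,\qquad g_i=\binom ki\left[\binom{n-k}{s-i}-\binom{n-k}{r-i}\right].$$
Since $n=r+s$, we have $g_{k-i}=-g_i$, and $g_i\ge0$ for $i\ge k/2$. Each term with $t\le i<k/2$ cancels with the term of index $k-i\le k-1$. So the sum is non-negative.

It remains to show $W_k\le V_r$ for $k>r$. For $t\le k<s$,
$$W_{k+1}-W_k=\binom k{t-1}\binom{n-k-1}{r-t}-\binom{n-k-1}{r-1}.$$
The ratio of the first term to the second is
$$\binom k{t-1}\prod_{i=r-t+1}^{r-1}\frac{i}{n-k-i},$$
which is non-decreasing in $k$. So once the difference is non-negative, it stays non-negative. Hence $W_k\le\max\{W_t,W_s\}$ for all $t\le k\le s$. Finally, $W_t=V_t\le V_r$ by (i), and $W_s=V_r$ by (ii). ∎

**Proposition 9.** *Let $t\le r<s$, and let $\mathcal H$ be hereditary with $\mu(\mathcal H)\ge r+s$. Let $J\in\mathcal H$ with $t<|J|\le s$. Then some $I\subseteq J$ of size $\min\{r,|J|\}$ satisfies $V(I)\ge W(J)$. If $\mu(\mathcal H)\ge r+s+1$, then some such $I$ satisfies $V(I)>W(J)$.*

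*Proof.* Put $n=r+s$, $k=|J|$ and $\ell=\min\{r,k\}\ge t$. Let $I$ be a uniformly random $\ell$-subset of $J$. For any family $\mathcal U$, define
$$\Delta(\mathcal U)=\mathbb E\Big(|\mathcal U^{(r)}(I)|+|\mathcal U^{(s)}[I]|\Big)-|\mathcal U^{(r)}[J]|-|\mathcal U^{(s)}(J)|.$$
We must show that $\Delta(\mathcal H)\ge0$, with strict inequality if $\mu(\mathcal H)>n$.

The quantity $\Delta(\mathcal U)$ is a sum of contributions of the individual members of $\mathcal U$. An $r$-set contributes at most $0$, because $A\supseteq I$ implies $|A\cap J|\ge t$. An $s$-set contributes at least $0$, because $B\supseteq J$ implies $|B\cap I|\ge t$. All other sets contribute $0$.

An *upset* of $2^F$ is a subfamily closed under taking supersets within $F$.

**Step 1.** *Let $|F|=n$, and let $\mathcal U$ be an upset of $2^F$ with $\mathcal U^{(s)}(J)=\emptyset$. Then $\Delta(\mathcal U)\ge0$.*

Put $S=J\cap F$, and fix an $s$-set $M$ with $S\subseteq M\subseteq F$. Let $R$ be a uniformly random $r$-subset of $M$. For every fixed set $B$,
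$$\Pr(|B\cap R\cap S|\ge t)\le\Pr(|B\cap I|\ge t).\tag{5}$$
To see this, take any $s$-set containing $J$ and order it uniformly at random. Let $R'$ consist of its first $r$ elements, and realize $I$ as the first $\ell$ elements of $J$. Then $R'\cap S\subseteq I$, and $R'\cap S$ has the same distribution as $R\cap S$.

Now let $B$ be a uniformly random $s$-subset of $F$, independent of $R$ and $I$. Put $i=|B\cap R|$. Since $|B\cap M|\le i+s-r$, we have $|B\setminus M|\ge r-i$. Let $A$ be the union of $B\cap R$ and a uniformly random $(r-i)$-subset of $B\setminus M$. Then
$$A\subseteq B,\qquad A\cap M=B\cap R,\qquad A\cap J=B\cap R\cap S.$$

We claim that $A$ is a uniformly random $r$-subset of $F$. Its distribution is invariant under the permutations of $F$ that preserve $M$, so it suffices to check the distribution of $|A\cap M|$. This equals $|B\cap R|$, the intersection size of a uniform $s$-subset of $F$ with an independent $r$-subset. By symmetry, that has the same distribution as the intersection size of a uniform $r$-subset of $F$ with the $s$-set $M$. The claim follows.

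Since $\mathcal U$ is an upset, (5) gives
$$\Pr\big(A\in\mathcal U,\ |A\cap J|\ge t\big)\le\Pr\big(B\in\mathcal U,\ |B\cap R\cap S|\ge t\big)\le\Pr\big(B\in\mathcal U,\ |B\cap I|\ge t\big).$$
Multiplying by $\binom nr=\binom ns$ yields $|\mathcal U^{(r)}[J]|\le\mathbb E|\mathcal U^{(s)}[I]|$. This proves Step 1.

**Step 2.** *Let $J\subseteq F$ and $|F|=n$. For $0\le j\le n-k$, put $\mathcal T_j=\{X\subseteq F:|X\setminus J|\ge j\}$. Then $\Delta(\mathcal T_j)\ge0$ for all $j$, and $\Delta(\mathcal T_{r-t+1})>0$.*

If $j>s-k$, Step 1 applies. If $j\le s-k$, then $\mathcal T_j$ contains every $s$-subset of $F$. Since $r$-sets contribute at most $0$, we get $\Delta(\mathcal T_j)\ge\Delta(2^F)=V_\ell-W_k\ge0$ by Lemma 8(iii).

For the strict inequality, note that $1\le r-t+1\le r\le n-k$. The $r$-sets in $\mathcal T_{r-t+1}$ have fewer than $t$ elements in $J$, so they contribute $0$. Choose an $s$-set $B\subseteq F$ with
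$$|B\cap J|=\max\{t,k-r\},\qquad |B\setminus J|=\min\{s-t,n-k\}.$$
Then $B\in\mathcal T_{r-t+1}$, because $s>r$. Its contribution is positive, because $t\le|B\cap J|<k$. This proves Step 2.

**Step 3.** *Let $J\subseteq F$ and $|F|=n$. Let $\mathcal U$ be an upset of $2^F$ in which membership of $X$ depends only on $X\setminus J$. Then $\Delta(\mathcal U)\ge0$.*

Let $\varphi(j)$ be the proportion of $j$-subsets of $F\setminus J$ that lie in $\mathcal U$, and put $\varphi(-1)=0$. Considering a uniformly random maximal chain in $2^{F\setminus J}$ shows that $\varphi$ is non-decreasing. The contribution of a set $X$ depends only on $X\cap J$ and $|X\setminus J|$. Hence
$$\Delta(\mathcal U)=\sum_{j=0}^{n-k}\big(\varphi(j)-\varphi(j-1)\big)\Delta(\mathcal T_j),\tag{6}$$
which is non-negative by Step 2.

**Step 4.** List the $n$-sets of $\mathcal H$ as $F_1,\dots,F_m$, with those containing $J$ first. Put
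$$\mathcal U_i=2^{F_i}\setminus\bigcup_{h<i}2^{F_h}.$$
Each $\mathcal U_i$ is an upset of $2^{F_i}$. Since $\mu(\mathcal H)\ge n$, these families partition the members of $\mathcal H$ of size at most $n$. Thus $\Delta(\mathcal H)=\sum_i\Delta(\mathcal U_i)$.

If $J\not\subseteq F_i$, Step 1 applies to $\mathcal U_i$. If $J\subseteq F_i$, then $J\subseteq F_h$ for all $h<i$, so Step 3 applies. Therefore $\Delta(\mathcal H)\ge0$.

Finally, suppose $\mu(\mathcal H)\ge n+1$. Choose an $(n+1)$-set $K\in\mathcal H$ containing $J$, and distinct $x,y\in K\setminus J$. Begin the list with $F_1=K-y$ and $F_2=K-x$. Then $\mathcal U_2=\{X\subseteq F_2:y\in X\}$, for which $\varphi(j)=j/(n-k)$. By (6) and Step 2, $\Delta(\mathcal U_2)>0$. Hence $\Delta(\mathcal H)>0$. ∎

## 5. The boundary case for $r=s$

For $r=s$, Theorem 2 describes all optimal pairs once $\mu(\mathcal H)\ge2r-t+2$. We now lower this bound by one when $2\le t\le r-2$.

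**Proposition 10.** *Let $r=s$ and $2\le t\le r-2$. If $\mathcal H$ is hereditary and $\mu(\mathcal H)\ge2r-t+1$, then every optimal pair is of type I or II.*

*Proof.* Put $n=2r-t+1$ and $\mathcal F=\mathcal G=\mathcal H^{(r)}$. Suppose some optimal pair is of neither type, and choose such a pair $(\mathcal A,\mathcal B)$ with $|\mathcal A|$ minimum. The pair $(\mathcal B,\mathcal A)$ is also optimal and of neither type, so $|\mathcal A|\le|\mathcal B|$.

By Lemma 7(iii), there is a critical element $z\notin P\cup Q$. By Lemma 7(i), the $z$-move $(\mathcal A_1^-,\mathcal B_1^+)$ is optimal. As $|\mathcal A_1^-|<|\mathcal A|$, this move is of type I or II. In a pair of type II the first family contains the second, whereas $|\mathcal A_1^-|<|\mathcal B_1^+|$. So
$$\mathcal A_1^-=\mathcal F(I),\qquad\mathcal B_1^+=\mathcal F[I]$$
for some $I\in\mathcal H$ with $t\le|I|\le r$. Since $\mathcal A_1^-$ has a member avoiding $z$, we have $z\notin I$. Put
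$$\mathcal D=\mathcal A\setminus\mathcal F(I)=\mathcal A_z,\qquad\mathcal E=\mathcal F[I]\setminus\mathcal B.$$
Both pairs are optimal, so $|\mathcal D|=|\mathcal E|>0$. Every member of $\mathcal D$ contains $z$. Every $Y\in\mathcal E$ avoids $z$ and has $\kappa'(Y)>0$.

We use the following observation twice.

$(*)$ *Let $F$ be a base of $\mathcal H$ and $D\in\mathcal D$. If $T\subseteq F$, $|T|\le r$ and $|T\cap D|<t\le|T\cap I|$, then $T\subseteq Y\subseteq F$ for some $Y\in\mathcal E$.*

Indeed, extend $T$ to an $r$-subset $Y$ of $F$, using elements of $F\setminus D$ for as long as possible. Then either $Y\cap D=T\cap D$, or $Y\supseteq F\setminus D$. In the second case $|Y\cap D|\le r-(n-r)=t-1$. So $|Y\cap D|<t$ in both cases, and $Y\in\mathcal F[I]\setminus\mathcal B$.

**Claim.** *Every base $F$ containing $I$ contains $z$.*

Fix $D\in\mathcal D$. Since $I\not\subseteq D$, some $t$-subset $T$ of $I$ has $|T\cap D|<t$. Let $Y\subseteq F$ be the set constructed in $(*)$, so that $Y\in\mathcal E$ and $|Y\cap D|<t$. As $\kappa'(Y)>0$, there is $y\in Y$ with $B=Y-y+z\in\mathcal B$.

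Then $|B\cap D|=t$ and $z\in B\cap D$, so $B\in\mathcal B_z$. By Lemma 7(i),
$$d_{\mathcal F}(Y-y)=r-t+2=n-r+1.$$
This codegree counts $z$. It also counts every element of $F\setminus(Y-y)$, and there are at least $n-r+1$ of these. Hence $z\in F$, proving the claim.

**Case 1: $|I|<r$.** Put $I'=I+z$, which lies in $\mathcal H$ by the claim. Let
$$\mathcal K=\{X:X\cap I'=\emptyset,\ X\cup I'\in\mathcal H\}.$$
This family is hereditary. The union of $I'$ with any base of $\mathcal K$ is a base of $\mathcal H$, so
$$\mu(\mathcal K)\ge n-|I|-1=(r-|I|)+(r-t).$$
By (4), $|\mathcal K^{(r-t)}|\ge|\mathcal K^{(r-|I|)}|>0$.

By the claim, $\mathcal F(I)\setminus\mathcal F(I')$ consists exactly of the sets $I\cup X$ with $X\in\mathcal K^{(r-|I|)}$. The family $\mathcal F[I']\setminus\mathcal F[I]$ contains all sets $(T+z)\cup X$ with $T\in\binom I{t-1}$ and $X\in\mathcal K^{(r-t)}$. Since $\binom{|I|}{t-1}\ge t\ge2$,
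$$V(I')-V(I)\ge\binom{|I|}{t-1}|\mathcal K^{(r-t)}|-|\mathcal K^{(r-|I|)}|>0.$$
This contradicts the optimality of $(\mathcal F(I),\mathcal F[I])$.

**Case 2: $|I|=r$.** Fix a base $F\supseteq I+z$. Suppose some $D\in\mathcal D$ misses two elements of $I$. Choose a $t$-subset $T$ of $I$ containing both. Applying $(*)$ to $T+z$ gives a member of $\mathcal E$ containing $z$, which is impossible. Hence
$$\mathcal D=\{I-x+z:x\in M\}$$
for some non-empty $M\subseteq I$. Put $m=|M|$.

Choose an $(r-t)$-set $X\subseteq F\setminus(I+z)$. Let $T$ be any $t$-subset of $I$ containing some $x\in M$. Then $T\cup X$ lies in $\mathcal F[I]$ and meets $I-x+z$ in only $t-1$ elements, so $T\cup X\in\mathcal E$. Therefore
$$m=|\mathcal D|=|\mathcal E|\ge\binom rt-\binom{r-m}t.$$
Recall that $1\le t-1\le r-3$, so $r\ge4$. If $m=1$, the right side is $\binom{r-1}{t-1}>1$. If $m\ge2$, it is at least
$$\binom{r-1}{t-1}+\binom{r-2}{t-1}\ge2r-3>r\ge m.$$
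Both are contradictions. ∎

## 6. Proof of Theorem 1

**Upper bounds for $r<s$.** If $\mu(\mathcal H)\ge r+s$, Theorem 2(b) gives an optimal pair of type I or II. Proposition 9 then gives one of type I. If $\mu(\mathcal H)\ge r+s+1$, the inequalities in (1) are strict, so every optimal pair is of type I or II. The strict form of Proposition 9 excludes type II. Thus $\eta\le r+s$ and $\gamma\le r+s+1$.

**Upper bounds for $r=s$.** Interchanging the families in a pair of type II gives a pair of type I. So Theorem 2 gives $\eta\le2r-t+1$ and $\gamma\le2r-t+2$. For $2\le t\le r-2$, Proposition 10 gives $\gamma\le2r-t+1$.

For the lower bounds we take $\mathcal H=2^{[n]}$, so that $\mu(\mathcal H)=n$.

**Lower bounds for $r<s$.** First let $n=r+s-1$.

- If $t=1$, the unique optimal pair is $\big(\binom{[n]}r,\binom{[n]}s\big)$. It is not of type I, because $n>r$.
- If $t\ge2$, Lemma 8 applies. Since $\binom nr>\binom ns$, it gives $V_k\le V_r<W_s$ for all $t\le k\le r$. So no pair of type I is optimal.

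Hence $\eta\ge r+s$.

Next let $n=r+s$. By the upper bound on $\eta$ and Lemma 8, the optimal value is $V_r=W_s$. So $(\mathcal H^{(r)}[J],\{J\})$ is optimal for every $s$-set $J\subseteq[n]$. This pair is not of type I, since the second family of a type I pair has at least $\binom{n-t}{s-t}>1$ members. Hence $\gamma\ge r+s+1$.

**Lower bounds for $r=s>t$.** In a pair of either type, the members of one of the two families have a common element. For $n=2r-t$, the unique optimal pair is $\big(\binom{[n]}r,\binom{[n]}r\big)$. It is of neither type, because $n>r$. Hence $\gamma\ge\eta\ge2r-t+1$.

Finally let $n=2r-t+1$. By the upper bound on $\eta$ and Lemma 8(i), the optimal value is $V_r$.

- If $t=1$, then $n=2r$ and $V_r=\binom{2r}r$. This value is attained when $\mathcal A$ consists of two complementary $r$-sets and $\mathcal B$ consists of all other $r$-subsets of $[n]$.
- If $t=r-1$, then $n=r+2$ and $V_r=2r+2$. This value is attained by $\mathcal A=\mathcal B=\binom{[r+1]}r$.

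In both examples neither family has a common element, so the pair is of neither type. Hence $\gamma\ge2r-t+2$ for $t\in\{1,r-1\}$. ∎

## References

[1] R. Ahlswede and L. H. Khachatrian, The complete intersection theorem for systems of finite sets, *European J. Combin.* 18 (1997), 125–136.

[2] J. Balogh, N. Lemons and C. Palmer, Maximum size intersecting families of bounded minimum positive co-degree, *SIAM J. Discrete Math.* 35 (2021), 1525–1535.

[3] P. Borg, On cross-intersecting uniform sub-families of hereditary families, *Electron. J. Combin.* 17 (2010), R60.

[4] P. Borg, Cross-intersecting subfamilies of levels of hereditary families, arXiv:1805.05241.

[5] P. Borg, Cross-intersecting non-empty uniform subfamilies of hereditary families, *European J. Combin.* 78 (2019), 256–267; arXiv:1806.01093.

[6] P. Frankl and A. Kupavskii, Uniform $s$-cross-intersecting families, *Combin. Probab. Comput.* 26 (2017), 517–524.

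[7] P. Frankl and N. Tokushige, Some best possible inequalities concerning cross-intersecting families, *J. Combin. Theory Ser. A* 61 (1992), 87–97.

[8] A. J. W. Hilton and E. C. Milner, Some intersection theorems for systems of finite sets, *Quart. J. Math. Oxford (2)* 18 (1967), 369–384.

[9] V. Kamat, On cross-intersecting families of independent sets in graphs, *Australas. J. Combin.* 50 (2011), 171–181; arXiv:1010.0947.

[10] A. Kupavskii, Intersection theorems for uniform subfamilies of hereditary families, arXiv:2311.02246.

[11] C. Shi, P. Frankl and J. Qian, On non-empty cross-intersecting families, *Combinatorica* 42 (2022), 1513–1525.

[12] J. Wang and H. Zhang, Nontrivial independent sets of bipartite graphs and cross-intersecting families, *J. Combin. Theory Ser. A* 120 (2013), 129–141.
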